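\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\Tor}{\mathrm{Tor}}

\title{Mori Dream Surfaces and Noether-Lefschetz Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $d\geq 5$, the smooth surfaces of degree $d$ in $\P^3$ whose Cox ring is not finitely generated are dense in the classical topology. In fact, the Noether-Lefschetz components whose very general member is a Mori dream space all lie in one proper Zariski closed subset, which is false for quartics. The obstruction is the square of the primitive divisor class in the Chow group of zero-cycles. We detect it by identifying an infinitesimal invariant with the equation of the surface, viewed as an element of a Tor module.
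\end{abstract}

\maketitle

\section{Introduction}
A smooth complex projective variety $X$ with $H^1(X,\O_X)=0$ is a \emph{Mori dream space} if its Cox ring, which collects the sections of all line bundles, is finitely generated. By work of Hu and Keel \cite{hk}, the birational geometry of such a variety is described by finitely many rational polyhedral cones. Deciding whether a given variety has this property is often hard, especially for surfaces of general type; see \cite{kl,fpp}. This paper treats smooth surfaces in $\P^3$.

Surfaces of degree $d\leq 3$ are Mori dream spaces, and so is any surface in $\P^3$ of Picard number one. For $d\geq 4$ the problem is therefore confined to the \emph{Noether-Lefschetz locus}, where the Picard number is at least two. Let $\U$ be the space of forms of degree $d$ which define smooth surfaces, and let $p=\binom{d-1}{3}$ be the geometric genus. The following theorem is due to Ciliberto, Harris and Miranda, and to Green.

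\begin{thm}\cite{chm}
For $d\geq 4$, the Noether-Lefschetz locus is a countable union of proper subvarieties of $\U$ of codimension at most $p$. Its components of codimension $p$ are dense in $\U$ for the classical topology.
\end{thm}

For quartics, the Mori dream property can be read off from the Picard lattice.

\begin{thm}\label{k3}\cite{ahl}
A projective K3 surface of Picard number two is a Mori dream space if and only if it has a nonzero divisor class of square $0$ or $-2$.
\end{thm}

Thus the quartics containing an elliptic curve form infinitely many divisors in $\U$ whose very general members are Mori dream spaces. On the other hand, the very general linear determinantal quartic is not a Mori dream space \cite{fggl}.

In higher degree, Zariski's construction \cite{zar} of a nef divisor which is not semiample can be applied to surfaces containing a suitable negative curve. It gives no information about a Noether-Lefschetz component on which no such curve is known.

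\begin{question}\label{quest}
Let $d\geq 5$. Are the surfaces which are not Mori dream spaces dense in $\U$? Are the Noether-Lefschetz components whose very general member is a Mori dream space dense in $\U$?
\end{question}

The lattice is of little help here. If $h$ is the hyperplane class, then
$$\chi(S,L)=1+p+\tfrac12\big((L,L)-(d-4)(L,h)\big).$$
This is negative for all classes of large degree with $(L,L)\leq 0$, so Riemann-Roch produces no curves in those classes. Proving that there are none is a problem of the same nature as Nagata's conjecture. We answer Question \ref{quest} without determining the cone of curves.

\begin{thm}\label{main}
Let $d\geq 5$. There is a nonempty Zariski open subset $\U^\circ\subset\U$ such that the very general member $S$ of every Noether-Lefschetz component meeting $\U^\circ$ has the following properties.
\begin{enumerate}
\item[(a)] $S$ has Picard number two. If $v\neq 0$ is a divisor class orthogonal to $h$, then $h^2$ and $v^2$ are linearly independent in $\CH_0(S)_\Q$.
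\item[(b)] Every nonzero semiample divisor class on $S$ is ample. In particular, $S$ is not a Mori dream space.
\end{enumerate}
The surfaces satisfying (a) and (b) are dense in $\U$ for the classical topology.
\end{thm}

So the first part of Question \ref{quest} has a positive answer and the second a negative one. To our knowledge, neither was known for any $d\geq 5$.

\begin{remark}
The bound on $d$ is sharp. For $d=4$, statement (b) fails on a Zariski dense union of components by Theorem \ref{k3}. Statement (a) fails everywhere, since Beauville and Voisin \cite{bv} proved that products of divisors on a K3 surface span a line in $\CH_0(S)_\Q$.
\end{remark}

The closest earlier result on zero-cycles is due to O'Grady \cite{og}, who constructed surfaces of degree $d$ on which products of divisors span a space of dimension at least $\lfloor (d-1)/3\rfloor$. His surfaces contain specially chosen curves, whereas (a) concerns every component outside a fixed closed subset.

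Here is an outline of the proof. A morphism which contracts a curve on $S$ gives a linear relation between $h^2$ and $v^2$, so (a) implies (b). To prove (a), we spread out $v^2$ over the Noether-Lefschetz component and take its infinitesimal invariant, following Voisin \cite{voi94}. The class $v$ determines a Gorenstein ideal $I$ containing the equation $F$ of $S$, and we show that the invariant is nonzero by tracing it back to
$$[F]\in I/I^2.$$
This works whenever $I$ contains no form of degree $d-3$. The components on which that condition fails are atypical intersections. We confine them to a closed subset by the method which Baldi, Klingler and Ullmo \cite{bku1,bku2} used for components of codimension less than $p$.

Section \ref{contr} relates contractions to zero-cycles. Section \ref{nl} introduces the ideal $I$ and the nondegenerate components, and proves that they are dense. The main calculation is in Section \ref{syz}, and Section \ref{inf} applies it to prove (a) for nondegenerate components. Section \ref{degen} treats the remaining components and gives examples.

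\section{Contractions and Zero-Cycles}\label{contr}
We work over $\C$ and assume $d\geq 5$ from now on. Let $R=\C[x_0,x_1,x_2,x_3]$, and let $S\subset\P^3$ be the surface defined by a form $F\in\U\subset R_d$. Recall that $H^1(S,\O_S(k))=0$ for all $k$, and that $\Pic(S)$ and $\Pic(S)/\Z h$ are torsion-free. For divisor classes $D$ and $D'$, we write $D\cdot D'$ for their product in $\CH_0(S)_\Q$ and $(D,D')$ for its degree.

The nef cone of a Mori dream space is spanned by finitely many semiample classes \cite{hk}. Hence a Mori dream space of Picard number at least two carries a nonzero semiample class which is not ample.

\begin{lemma}\label{hv}
If $v\in\Pic(S)$ and $(h,v)=0$, then $h\cdot v=0$.
\end{lemma}
\begin{proof}
This is well known. Let $i:S\to\P^3$ be the inclusion. The class $i_*v\in\CH_1(\P^3)=\Z$ has degree zero, so it vanishes. Therefore $d\,h\cdot v=i^*i_*v=0$.
\end{proof}

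\begin{prop}\label{ab}
Property (a) of Theorem \ref{main} implies property (b).
\end{prop}
\begin{proof}
Suppose that $D\neq 0$ is semiample and not ample. The morphism defined by a base point free multiple $mD$ is not finite, so it contracts an integral curve $C$. Then $\O_S(mD)|_C$ is trivial, and so $D\cdot C=0$. Write $D=ah+bv$ and $C=a'h+b'v$ with rational coefficients. We have $a,a'>0$, because $mD$ and $C$ are effective and nonzero. By Lemma \ref{hv},
$$0=D\cdot C=aa'\,h^2+bb'\,v^2,$$
which contradicts (a).
\end{proof}

\section{Noether-Lefschetz Theory}\label{nl}
Note that $p=\dim R_{d-4}$, and set
$$r:=\dim R_d-p=2d^2+2.$$
Let $v\neq 0$ be a rational class of type $(1,1)$ in $H^2_{prim}(S)$. Near $F$, the locus where $v$ remains of type $(1,1)$ is an analytic germ $\NL(v)\subset\U$, defined by the $p$ equations $v^{0,2}=0$. Each irreducible component of this germ has dimension at least $r$, and its Zariski closure in $\U$ has the same dimension \cite{cdk}. We call these closures \emph{Noether-Lefschetz components}. They include all irreducible components of the Noether-Lefschetz locus.

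The first order theory is encoded in a Gorenstein ideal; see \cite[Ch.~6]{voibook} and \cite{otw}. The conormal sequence
\begin{equation}\label{conormal}
0\to\O_S(-d)\to\Omega_{\P^3}|_S\to\Omega_S\to 0
\end{equation}
and the sequence defined by multiplication by $F$ give coboundary maps
$$H^1(S,\Omega_S)\to H^2(S,\O_S(-d))\hookrightarrow H^3(\P^3,\O(-2d))=R_{2d-4}^*.$$
Let $\varphi_\lambda\in R_{2d-4}^*$ be the image of $\lambda\in H^1(S,\Omega_S)$. Define a graded ideal $I(\lambda)\subset R$ by
$$I(\lambda)_k:=\{g\in R_k:\ \varphi_\lambda(g\,R_{2d-4-k})=0\}.$$
It contains $F$. The Euler sequence gives $H^1(S,\Omega_{\P^3}|_S)=\C h$, so
\begin{equation}\label{kernel}
\varphi_\lambda=0\iff\lambda\in\C h.
\end{equation}
When $\varphi_\lambda\neq 0$, the ring $R/I(\lambda)$ is Artinian Gorenstein with socle in degree $2d-4$.

Suppose that $\lambda$ is a real class of type $(1,1)$, extended to nearby surfaces by parallel transport. By Griffiths' formula \cite[\S5.3]{voibook}, the derivative of $\lambda^{0,2}$ in the direction $G\in R_d$ is, up to sign, the product of $\lambda$ with the Kodaira-Spencer class of $G$. That class is the coboundary of $G$ for the dual of (\ref{conormal}). Hence, up to sign, the derivative is
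\begin{equation}\label{deriv}
R_d\to H^2(S,\O_S)=R_{d-4}^*,\qquad G\mapsto\big(\omega\mapsto\varphi_\lambda(G\omega)\big).
\end{equation}
In particular, the Zariski tangent space of $\NL(v)$ at $F$ is $I(v)_d$.

\begin{defn}
A class $\lambda\in H^1(S,\Omega_S)$ is nondegenerate if $I(\lambda)_{d-3}=0$. A Noether-Lefschetz component is nondegenerate if it arises from some pair $(F,v)$ with $v$ nondegenerate. Otherwise it is degenerate.
\end{defn}

\begin{lemma}\label{ideal}
Let $\lambda$ be nondegenerate, and set $I=I(\lambda)$. Then:
\begin{enumerate}
\item[(i)] the map (\ref{deriv}) is surjective, and $\dim I_d=r$;
\item[(ii)] $I_d$ generates the ideal $I_{\geq d}$;
\item[(iii)] $F\notin I^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $R$ is a domain, $I_k=0$ for all $k\leq d-3$. The transpose of (\ref{deriv}) has kernel $I_{d-4}=0$, which gives (i). The ideal $I^2$ vanishes in degrees below $2d-4$, and $2d-4>d$, which gives (iii).

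For (ii), consider the minimal free resolution of $A=R/I$. Its first term is generated in degrees $\geq d-2$, so its third term is generated in degrees $\geq d$. The resolution is self-dual with fourth term $R(-2d)$, so
$$\Tor_1^R(A,\C)_j\simeq\Tor_3^R(A,\C)_{2d-j}^*=0\quad\text{for }j>d.$$
Thus $I$ is generated in degrees $\leq d$.
\end{proof}

By (i), the germ $\NL(v)$ is smooth of dimension $r$ when $v$ is nondegenerate.

\begin{prop}\label{det}
The determinants of $d\times d$ matrices of linear forms are Zariski dense in a nondegenerate component.
\end{prop}
\begin{proof}
For a general matrix, the determinant $F$ defines a smooth surface \cite{beadet}. The ideal $I'$ of $(d-1)\times(d-1)$ minors contains the partial derivatives of $F$, so it has codimension $4$. By Gulliksen and Neg\r{a}rd \cite{gn}, $R/I'$ has a resolution
$$0\to R(-2d)\to R(-d-1)^{d^2}\to R(-d)^{2d^2-2}\to R(-d+1)^{d^2}\to R.$$
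It is therefore Gorenstein with socle in degree $2d-4$.

The cokernel of the matrix $\O(-1)^d\to\O^d$ is a line bundle $L$ on $S$ with $h^0(L(-1))=0$ and $h^0(L)=d$. It is not of the form $\O_S(k)$, so the primitive part $v$ of its class is nonzero. As $L$ deforms with the matrix, the differential of the determinant map takes values in $I(v)_d$. The image of this differential is $I'_d$. Thus $\varphi_v\neq 0$ vanishes on the hyperplane $I'_dR_{d-4}=I'_{2d-4}$, and Gorenstein duality gives $I(v)=I'$. So $v$ is nondegenerate, and the determinant map is a submersion onto the germ $\NL(v)$.
\end{proof}

Let $\mathcal H\to\U$ be the algebraic vector bundle with fibers $H^2_{prim}(S,\C)$, and let $\mathcal F^1\subset\mathcal H$ be the Hodge subbundle of corank $p$. We identify bundles with their total spaces. Let
$$\mathcal D\subset\mathcal F^1$$
be the set of classes whose image in $H^1(S,\Omega_S)$ is degenerate. It is defined by a rank condition on $\varphi_\lambda$, so it is Zariski closed and invariant under scaling. By Proposition \ref{det}, $\mathcal D\neq\mathcal F^1$.

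\begin{prop}\label{dense}
The union of the nondegenerate components is dense in $\U$ for the classical topology.
\end{prop}
\begin{proof}
We follow Green's argument from \cite{chm}. The image of $\mathcal F^1\setminus\mathcal D$ in $\U$ is Zariski open and nonempty. Let $F$ be a point of it. Real classes are Zariski dense in $H^{1,1}_{prim}(S)$, so we can choose a real nondegenerate class $\lambda$. Apply the implicit function theorem to the equations $w^{0,2}=0$, using Lemma \ref{ideal}(i). It shows that every real primitive class $w$ close to $\lambda$ has type $(1,1)$ at some point $F'$ close to $F$. Take $w$ rational. It is nondegenerate at $F'$, because $\mathcal D$ is closed.
\end{proof}

\section{Syzygy Bundles}\label{syz}
In this section we fix a nondegenerate class $\lambda$ on $S$, and write
$$\varphi=\varphi_\lambda,\qquad I=I(\lambda),\qquad A=R/I,\qquad T=I_d.$$
Let $N$ be the graded dual of $R/I_{\geq d}$, with the grading
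$$N_j:=(R/I_{\geq d})^*_{2d-4-j}.$$
The element $\varphi\in N_0$ has annihilator $I$, so it defines an inclusion $A\subset N$. By Gorenstein duality, the image consists of all functionals which vanish on $I$.

\begin{lemma}\label{tor}
The induced map
$$(I/I^2)_d=\Tor_1^R(A,A)_d\to\Tor_1^R(N,N)_d$$
is injective.
\end{lemma}
\begin{proof}
The quotient $Q=N/A$ is dual to $I/I_{\geq d}$, so it vanishes in degrees below $d-3$. The second terms of the minimal free resolutions of $Q$ and of $A$ are both generated in degrees $\geq d-1$. Hence $\Tor_2(Q,Q)$ and $\Tor_2(A,Q)$ vanish in degrees below $2d-4$. In particular they vanish in degree $d$, and then so does $\Tor_2(Q,N)$. The lemma follows from the exact sequences
\begin{align*}
\Tor_2(A,Q)&\to\Tor_1(A,A)\to\Tor_1(A,N),\\
\Tor_2(Q,N)&\to\Tor_1(A,N)\to\Tor_1(N,N).\qedhere
\end{align*}
\end{proof}

The next observation lets us pass from modules to sheaves.

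\begin{lemma}\label{edge}
Let $K^\bullet$ be a bounded complex of finitely generated graded free $R$-modules with $K^i=0$ for $i<0$. The natural map
$$H^j(K^\bullet)_m\to\mathbb H^j(\P^3,\widetilde K^\bullet(m))$$
is bijective for $j\leq 2$ and injective for $j=3$.
\end{lemma}
\begin{proof}
The hypercohomology spectral sequence has first page $H^b(\P^3,\widetilde K^a(m))$, which vanishes unless $a\geq 0$ and $b\in\{0,3\}$. The row $b=3$ lies in total degrees $\geq 3$, and differentials leaving it land in total degrees $\geq 4$.
\end{proof}

By Lemma \ref{ideal}(ii), the forms in $T$ have no common zero. The kernel $M$ of the evaluation map $T\otimes\O_{\P^3}\to\O_{\P^3}(d)$ is therefore a vector bundle, and we have an exact sequence
\begin{equation}\label{dual}
0\to\O(-d)\to T^*\otimes\O\to M^*\to 0.
\end{equation}

\begin{thm}\label{square}
Let $\xi\in H^1(S,M^*|_S)$ be a class whose coboundary in $H^2(S,\O_S(-d))$ for (\ref{dual}) equals the coboundary of $\lambda$ for (\ref{conormal}). Then
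$$\xi\wedge\xi\neq 0\quad\text{in }H^2(S,\wedge^2M^*|_S).$$
\end{thm}
\begin{proof}
Since $\xi$ has odd degree, the cup product $\xi\cup\xi\in H^2(S,M^*\otimes M^*|_S)$ lies in the antisymmetric summand. So it suffices to prove that $\xi\cup\xi\neq 0$. Overall signs are irrelevant and will be ignored.

We first resolve $M^*$. By Lemma \ref{ideal}(ii), the Artinian ring $R/I_{\geq d}$ has a minimal free resolution
$$0\to P_4\to P_3\to P_2\to T\otimes R(-d)\to R.$$
Set $E^i=P_{i+2}^*(-2d)$ for $i=0,1,2$. Dualizing gives an exact sequence of vector bundles
$$0\to M^*(-d)\to\widetilde E^0\to\widetilde E^1\to\widetilde E^2\to 0.$$
From (\ref{dual}) we get $H^1(\P^3,M^*(j))=0$ for all $j$, and
$$H^2(\P^3,M^*(j-d))=\ker\big(H^3(\O(j-2d))\to T^*\otimes H^3(\O(j-d))\big)=N_j.$$
By Lemma \ref{edge}, $H^1(E^\bullet)=0$ and $H^2(E^\bullet)=N$. Thus $E^0\to E^1\to E^2$ is the beginning of a free resolution of $N$, and
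\begin{equation}\label{h3}
H^3(E^\bullet\otimes E^\bullet)=\Tor_1^R(N,N).
\end{equation}

Next we find a cocycle representing $\xi$. For a vector bundle $\mathcal E$ on $\P^3$, multiplication by $F$ gives a coboundary map
$$\beta:H^i(S,\mathcal E|_S)\to H^{i+1}(\P^3,\mathcal E(-d)).$$
It anticommutes with the coboundary for (\ref{dual}), so $\beta(\xi)=\varphi$ in $N_0$. It is injective on $H^1(S,M^*|_S)$, because $H^1(\P^3,M^*)=0$.

Let $G_\bullet\to A$ be a graded free resolution with $G_0=R$, and choose $e\in G_1$ of degree $d$ with $\partial e=F$. Lift the inclusion $A\subset N$ to a map of resolutions, and let $a\in E^2$ and $b\in E^1$ be the images of $1$ and $e$. Then $a$ represents $\varphi$, and
$$\partial b=Fa.$$
Hence $b|_S$ is a $1$-cocycle of the complex $\widetilde E^\bullet(d)|_S$, which resolves $M^*|_S$. The map $\beta$ sends its class to $[a]=\varphi$. By injectivity, $b|_S$ represents $\xi$.

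It follows that $\xi\cup\xi$ is represented by $b\otimes b|_S$. Since
$$\partial(b\otimes b)=F\,(a\otimes b-b\otimes a),$$
the class $\beta(\xi\cup\xi)$ is the image of
$$[a\otimes b-b\otimes a]\in H^3(E^\bullet\otimes E^\bullet)_d$$
under the injective map of Lemma \ref{edge}. In terms of (\ref{h3}), this element is the image of $[1\otimes e-e\otimes 1]\in\Tor_1^R(A,A)_d$, which corresponds to $[F]\in I/I^2$. Now $[F]\neq 0$ by Lemma \ref{ideal}(iii), and its image is nonzero by Lemma \ref{tor}. Therefore $\beta(\xi\cup\xi)\neq 0$.
\end{proof}

\section{Infinitesimal Invariant}\label{inf}
The bundle $M$ arises geometrically as the tangent bundle of a family of surfaces relative to $\P^3$, as in the work of Ein \cite{ein}. Passing to relative differentials kills the hyperplane class, and this separates $v^2$ from $h^2$.

\begin{thm}\label{nondeg}
The very general member of a nondegenerate component $Z$ satisfies (a) and (b) of Theorem \ref{main}.
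\end{thm}
\begin{proof}
By Proposition \ref{ab}, we only need to prove (a). Let $k\subset\C$ be a countable algebraically closed field over which $Z$ is defined. We prove (a) for all points of $Z$ which are generic over $k$. Any two such points are conjugate under $\mathrm{Aut}(\C/k)$, and conjugation preserves (a), so it is enough to treat one of them. The variety $Z$ is the closure of a smooth germ $\NL(v)$ along which $v$ is nondegenerate. By Baire's theorem, we can choose the generic point $F$ in this germ. After scaling, $v$ is the class of a line bundle $L$ on $S$.

We use the standard spreading argument \cite[Appendix to Lecture 1]{bloch}. Let $K\subset\C$ be the algebraic closure of the field generated over $k$ by the coefficients of $F$. Then $\Pic(S_K)=\Pic(S)$, and $\CH_0(S_K)_\Q\to\CH_0(S)_\Q$ is injective. Hence there is a smooth variety $B$, \'etale over the smooth locus of $Z$, with a point $b$ over $F$, such that every line bundle on $S$ extends to the pulled back family
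$$\mathcal S\subset B\times\P^3.$$
Let $\mathcal L$ be an extension of $L$. If $v^2=c\,h^2$ in $\CH_0(S)_\Q$ for some $c\in\Q$, we may also arrange that
\begin{equation}\label{relation}
c_1(\mathcal L)^2=c\,h^2\quad\text{in }\CH^2(\mathcal S)_\Q.
\end{equation}

The tangent space $T=T_bB$ is an $r$-dimensional subspace of $R_d$. It lies in $I(v')_d$ for every $v'\in\Pic(S)$, since $v'$ extends over $B$. Taking $v'=v$ and using Lemma \ref{ideal}(i), we get $T=I(v)_d$. By Lemma \ref{ideal}(ii), each $\varphi_{v'}$ vanishes on
$$T\,R_{d-4}=I(v)_{2d-4}=\ker\varphi_v.$$
So $\varphi_{v'}$ is a multiple of $\varphi_v$, and $v'\in\C v+\C h$ by (\ref{kernel}). Thus $S$ has Picard number two.

It remains to rule out (\ref{relation}). The conormal sequence of $\mathcal S$ restricts on $S$ to
$$0\to\O_S(-d)\to(T^*\otimes\O_S)\oplus\Omega_{\P^3}|_S\to\Omega_{\mathcal S}|_S\to 0.$$
The two projections of the middle term map this sequence to the restriction of (\ref{dual}) and to (\ref{conormal}), in both cases by the identity on $\O_S(-d)$. The first projection induces
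$$\pi:\Omega_{\mathcal S}|_S\to M^*|_S,$$
which kills the image of $\Omega_{\P^3}|_S$. Let $\xi\in H^1(S,M^*|_S)$ be the image under $\pi$ of $c_1(\mathcal L)\in H^1(\mathcal S,\Omega_{\mathcal S})$. The image of $c_1(\mathcal L)$ in $H^1(S,\Omega_S)$ is $v$, so $\xi$ and $v$ have the same coboundary in $H^2(S,\O_S(-d))$.

The cycle class map carries (\ref{relation}) to the same identity in $H^2(\mathcal S,\Omega^2_{\mathcal S})$. Restrict it to $S$ and apply $\wedge^2\pi$. Since $h$ is pulled back from $\P^3$, we obtain $\xi\wedge\xi=0$. This contradicts Theorem \ref{square}.
\end{proof}

The very general points of an irreducible variety are dense in it for the classical topology. So Theorem \ref{nondeg} and Proposition \ref{dense} already prove the last assertion of Theorem \ref{main}.

\section{Degenerate Components}\label{degen}
We now show that the degenerate components are not Zariski dense. The argument follows the geometric Zilber-Pink method of \cite{bku1,bku2}. Since $\mathcal D$ is defined in the flat bundle rather than in the period domain, we work with frames, as in \cite{bu}.

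Let $H$ be a fiber of $\mathcal H$ and let $G=O(H)$. Let $P\to\U$ be the algebraic principal $G$-bundle of isometries from $H$ to the fibers of $\mathcal H$. The Gauss-Manin connection defines algebraic foliations of $\mathcal H$ and $P$ by horizontal leaves. The monodromy group is Zariski dense in $G$ \cite{beamon}. In this setting, the Ax-Schanuel theorem reads as follows.

\begin{thm}\label{as}\cite{bcfn,bt}
Let $W\subset P$ be an algebraic subvariety, $\Sigma\subset P$ a leaf, and $V$ an irreducible component of $W\cap\Sigma$. If
$$\dim W<\dim V+\dim G,$$
then the projection of $V$ lies in an irreducible algebraic subvariety $Y\subset\U$ whose algebraic monodromy group has dimension less than $\dim G$.
\end{thm}

Recall that a point of $\U$ is \emph{Hodge generic} if its Mumford-Tate group is the generic one. A very general point has this property.

\begin{lemma}\label{small}
Let $Y\subset\U$ be an irreducible subvariety through a Hodge generic point. If the algebraic monodromy group of $Y$ has dimension less than $\dim G$, then $\dim Y\leq 16$.
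\end{lemma}
\begin{proof}
By Andr\'e's theorem \cite{andre}, the connected algebraic monodromy group of a polarized integral variation is a normal subgroup of the derived group of its generic Mumford-Tate group. On $\U$, this derived group is therefore $SO(H)$. The same holds on a resolution of $Y$, because $Y$ contains a Hodge generic point. As $SO(H)$ is almost simple, the monodromy of $Y$ must be finite. By the theorem of the fixed part, the period map is locally constant on $Y$.

By the infinitesimal Torelli theorem \cite[\S6.3]{voibook}, the kernel of the differential of the period map at $F$ is spanned by the $16$ forms $x_i\,\partial F/\partial x_j$. The bound follows.
\end{proof}

\begin{prop}\label{nondense}
The union of the degenerate components is not Zariski dense in $\U$.
\end{prop}
\begin{proof}
Let $\mathcal Q\subset\mathcal H$ be the bundle of quadrics $(w,w)=-1$, which is a union of leaves, and set $\mathcal D'=\mathcal D\cap\mathcal Q$. The set $\mathcal D$ has codimension at least $p+1$ in $\mathcal H$ and is invariant under scaling. So $\mathcal D'$ has codimension at least $p+1$ in $\mathcal Q$. Writing $\Sigma_x$ for the local leaf through $x$, put
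$$\mathcal D'_r:=\{x\in\mathcal D':\ \dim_x(\Sigma_x\cap\mathcal D')\geq r\}.$$
This set is Zariski closed by Lemma \ref{closed} of the Appendix.

Let $Z$ be a degenerate component, given as the closure of an irreducible component $Z'$ of a germ $\NL(v)$. Then $v$ is degenerate at every point of $Z'$. Indeed, at a point where $v$ is nondegenerate, $\NL(v)$ is smooth of dimension $r$ and so coincides with $Z'$, which would make $Z$ nondegenerate. By the Hodge index theorem, a real multiple of $v$ has square $-1$. This multiple lifts $Z'$ to a subset of $\mathcal D'$ contained in one leaf. Since $\dim Z'\geq r$, the lift lies in $\mathcal D'_r$. It therefore suffices to show that the image of $\mathcal D'_r$ in $\U$ is not Zariski dense.

Suppose that it is. The image is constructible, so there is a point $(F,w)\in\mathcal D'_r$ with $F$ Hodge generic. Take $H$ to be the fiber over $F$, and let $\Sigma\subset P$ be the leaf through the identity. By Witt's theorem, the map
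$$P\to\mathcal Q,\qquad g\mapsto g(w),$$
is surjective with fibers of constant dimension. Near the identity, it maps $\Sigma$ isomorphically to the leaf through $(F,w)$. Let $W$ be the preimage of $\mathcal D'$. Then
$$\dim W\leq\dim P-p-1=r+\dim G-1,$$
while $W\cap\Sigma$ has a component $V$ through the identity with $\dim V\geq r$. By Theorem \ref{as} and Lemma \ref{small}, the projection of $V$ lies in a variety of dimension at most $16$. This is impossible, since $\Sigma\to\U$ is a local isomorphism and $r=2d^2+2>16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\U^\circ$ be the complement of the Zariski closure of the union of the degenerate components. It is nonempty by Proposition \ref{nondense}. Every component meeting $\U^\circ$ is nondegenerate, so Theorem \ref{nondeg} applies to it. Density was proved at the end of Section \ref{inf}.
\end{proof}

The failure of finite generation passes from a surface to blow-ups of $\P^3$ along its curves. This device was used for quartics in \cite{cut}; see also \cite{dz}.

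\begin{cor}
Let $S$ satisfy (b), and let $C\subset S$ be a smooth connected curve of degree at least $d^2$ whose class is not proportional to $h$. Then the blow-up $X$ of $\P^3$ along $C$ is not a Mori dream space.
\end{cor}
\begin{proof}
Let $E$ be the exceptional divisor, and identify $S$ with its strict transform, which has class $dh-E$. If $X$ is a Mori dream space, its nef cone is spanned by $h$ and a semiample class $D=th-E$, with $t\in\Q$, which contracts some curve $\Gamma$. The restriction $D|_S=th-C$ is semiample and nonzero. So it has positive degree, and $t>\deg(C)/d\geq d$. The curve $\Gamma$ is not a fiber of $E\to C$, so $(h,\Gamma)>0$. From $D=(t-d)h+S$ we get $(S,\Gamma)<0$, and hence $\Gamma\subset S$. Then $D|_S$ is not ample, contradicting (b).
\end{proof}

We end with one component of each kind.

\begin{ex}
Determinantal surfaces.
\end{ex}
By Proposition \ref{det} and Theorem \ref{nondeg}, the determinant of a very general $d\times d$ matrix of linear forms defines a surface which is not a Mori dream space, for every $d\geq 5$. For $d=4$ the same conclusion comes from an automorphism of infinite order \cite{fggl}, which a surface of general type cannot have.

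\begin{ex}
Surfaces containing a line $\ell$.
\end{ex}
The very general such surface has Picard number two \cite{lopez}. The class $h-\ell$ defines a fibration, and $\ell$ can be contracted to a point of a projective surface \cite{artin}. So the effective cone is spanned by $\ell$ and $h-\ell$, and every nef class is semiample. By \cite{ahl}, the surface is a Mori dream space. Thus one cannot take $\U^\circ=\U$.

\section{Future Directions}
Theorem \ref{main} does not determine the nef cone. Each boundary ray is either isotropic, or orthogonal to a negative curve which cannot be contracted to a point of a projective surface. The Riemann-Roch estimate in the introduction suggests that the first alternative is the usual one.

\begin{question}
After shrinking $\U^\circ$, is the nef cone of a surface as in Theorem \ref{main} equal to the closed positive cone?
\end{question}

Our proof also gives no surfaces over number fields. For these, the Bloch-Beilinson conjectures predict that $h^2$ and $v^2$ are always proportional, so a different obstruction would be needed.

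\section*{Appendix: Dimension along leaves}
For completeness, we prove a standard property of algebraic foliations.

\begin{lemma}\label{closed}
Let $X\subset\mathcal H$ be Zariski closed. The set of $x\in X$ with $\dim_x(\Sigma_x\cap X)\geq r$ is Zariski closed.
\end{lemma}
\begin{proof}
Let $t=(t_i)$ be linear coordinates on $R_d$. The vector fields $\partial/\partial t_i$ have commuting algebraic horizontal lifts $\partial_i$ to $\mathcal H$. Work on an affine open set where the ideal of $X$ is $(f_1,\dots,f_s)$. The Taylor series of $f_j$ along $\Sigma_x$ is
$$f_{j,x}=\sum_\alpha(\partial^\alpha f_j)(x)\,\frac{t^\alpha}{\alpha!},$$
and its coefficients are regular functions of $x$. Therefore
$$\ell_m(x):=\dim\C[[t]]\big/\big((f_{1,x},\dots,f_{s,x})+(t)^{m+1}\big)$$
is the corank of a matrix of regular functions, so it is upper semicontinuous for the Zariski topology.

If $\dim_x(\Sigma_x\cap X)\geq r$, then by Noether normalization the graded ring of the tangent cone contains a polynomial ring on $r$ linear forms. Hence $\ell_m(x)\geq\binom{m+r}{r}$ for all $m$. Conversely, these inequalities force the Hilbert-Samuel polynomial to have degree at least $r$. The set in question is thus an intersection of Zariski closed sets.
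\end{proof}

\end{document}
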